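\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HB}{C_{\mathrm{HB}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Optimal Rate of Public Project Redistribution:\\ A Fourier Duality Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
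We determine how fast the welfare loss of VCG redistribution can vanish
in the public project problem with $n$ agents and arbitrary real types.
Guo recently obtained a non-deficit mechanism with worst-case efficiency
ratio $1-O(1/\log\log n)$. A conjecture of Naroditskiy et al.\ from 2012
would imply that $1-O(1/\sqrt n)$ is attainable. We prove that the
optimal ratio is
\[
 1-\frac{\kappa+o(1)}{\log n},
\]
where $\kappa$ is the best constant in a one-dimensional Fourier
inequality and $1.08<\kappa\le2$. In particular, the conjecture is false
for all large $n$. Our mechanism splits the agents into two groups. One
group selects an approximation of the first-best welfare, and the other
is used to turn it into admissible payments. The obstruction to a better
approximation yields an impossibility bound with the same constant. We
also give a deterministic, anonymous, polynomial-time mechanism with
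ratio at least $1-(2+o(1))/\log n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the public project problem, a community must choose whether to pay for
a facility from which no member can be excluded. Groves mechanisms make
this choice efficiently and make honest reporting a dominant strategy.
They cannot balance the budget, so a mechanism that never needs a subsidy
must sometimes discard money. Redistribution mechanisms aim to discard as
little as possible. Naroditskiy et al.~\cite{naroditskiy} asked what
fraction of the first-best welfare can be guaranteed, and
Guo~\cite{guo2026} has shown that this fraction tends to $1$ as the
population grows. We find the rate at which it does so, and characterise
the leading constant.

\subsection{Problem description}\label{sec:model}

We use the model of~\cite{naroditskiy,guo2026}.

\begin{definition}[Public project problem]
A project has cost $1$, and each of $n\ge3$ agents has a private type
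$\theta_i\in[0,1]$. Agent $i$ values building at $\theta_i$, and values
not building at $1/n$, the cost share she then keeps.
\end{definition}

Write $s=\sum_i\theta_i$. Let $\theta_{-i}$ be the profile without agent
$i$, and let $s_{-i}=s-\theta_i$. Building is efficient when $s\ge1$, and
the first-best welfare is
\[
 S(\theta)=\max\{s,1\}=s+G(s),\qquad G(t)=\max\{1-t,0\}.
\]
Following~\cite{guo2026}, we call $G$ the \emph{shortfall function}. On
this domain the efficient strategy-proof mechanisms are exactly the Groves
mechanisms~\cite{groves,holmstrom}, and ``mechanism'' will always mean one
of these.

\begin{definition}[Mechanisms and their ratio]
A mechanism $M$ is given by functions $h_i:[0,1]^{n-1}\to\R$. It takes the
efficient decision and charges agent $i$ the amount $h_i(\theta_{-i})$
minus the others' total reported value for that decision. Its revenue is
\begin{equation}\label{eq:revenue}
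 L(\theta)=\sum_ih_i(\theta_{-i})-(n-1)S(\theta).
\end{equation}
It is \emph{non-deficit} if $L\ge0$ everywhere, and \emph{anonymous} if all
the $h_i$ equal one symmetric function $h$. Its \emph{worst-case
efficiency ratio} is $\alpha(M)=1-\sup_\theta L(\theta)/S(\theta)$. We
write $\alpha_n^*$ for the supremum of $\alpha(M)$ over all non-deficit
mechanisms for $n$ agents.
\end{definition}

As in the cited work, individual rationality is not required. Logarithms
are natural, and $\ii$ is the imaginary unit.

\subsection{Main results}\label{sec:results}

The leading constant comes from a problem that involves no agents. A
\emph{report distribution} is a finitely supported probability
distribution $\rho$ on $[0,\infty)$. Its mean is $\mu(\rho)$, and its
characteristic function is $\widehat\rho(u)=\int e^{\ii ut}\dd\rho(t)$. A
\emph{test function} is a Schwartz function $K:\R\to\R$ whose Fourier
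transform $\widehat K(u)=\int K(t)e^{\ii ut}\dd t$ has compact support.
The support of a Fourier transform is called the \emph{spectrum}.

\begin{definition}[The constant $\kappa$]\label{def:kappa}
Let
\begin{equation}\label{eq:kappa}
 \kappa=\sup\frac{4\lambda\,|K(0)|}{\mu(\rho)\,\|K''\|_1},
\end{equation}
where the supremum is over nonzero test functions $K$, report
distributions $\rho$, and numbers $\lambda>0$ such that
$|\widehat\rho|\le e^{-\lambda}$ on $\supp\widehat K$.
\end{definition}

The constraint excludes the point mass at $0$, so the denominator is
positive.

\begin{theorem}[The optimal rate]\label{thm:main}
We have $\lim_{n\to\infty}(1-\alpha_n^*)\log n=\kappa$. More precisely:
\begin{enumerate}
\item[(a)] There are deterministic, anonymous, non-deficit mechanisms
$M_n$ with
\[
 1-\alpha(M_n)\le\frac{\kappa}{\log n}
   +O\!\left(\frac{\log\log n}{\log^2n}\right).
\]
\item[(b)] Every non-deficit mechanism $M$ for $n$ agents has
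$1-\alpha(M)\ge(\kappa-o(1))/\log n$, where the $o(1)$ does not depend
on $M$.
\item[(c)] The constant satisfies $1.0818<\kappa\le2$.
\end{enumerate}
\end{theorem}

The mechanisms $M_n$ average over all subsets of the agents. A loss that
is asymptotically within a factor $2$ of the optimum can be achieved
efficiently.

\begin{theorem}[Polynomial time]\label{thm:poly}
There are deterministic, anonymous, non-deficit mechanisms $M_n'$, whose
payments are computable in time polynomial in $n$ and the length of the
reports, with
\[
 1-\alpha(M_n')\le\frac2{\log n}+O\!\left(\frac{\log\log n}{\log^2n}\right).
\]
\end{theorem}

\begin{corollary}[The tightness conjecture fails]\label{cor:conj}
For all sufficiently large $n$, the upper bound on $\alpha_n^*$ that
Naroditskiy et al.~\cite{naroditskiy} conjectured to be tight is strictly
larger than $\alpha_n^*$.
\end{corollary}

\section{Related Research}\label{sec:related}

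\paragraph{Redistribution for public projects.}
Redistribution was first developed for
auctions~\cite{cavallo,guoconitzer,moulin}. For public projects,
Naroditskiy et al.~\cite{naroditskiy} derived an upper bound on
$\alpha_n^*$ from the profiles whose types all lie in
$\{0,1/\lfloor n/2\rfloor\}$. They attained it for $n=3$ and conjectured
that it is always attainable. Computer-assisted constructions come within
$10^{-4}$ of it for $n=4,5$~\cite{guo2023}. For general $n$,
Guo~\cite{guo2019} achieved the ratio $(n+1)/(2n)$, and a ratio tending to
$1$ when types are rationals with bounded denominators.

\paragraph{The closest work.}
The best earlier guarantee for large $n$ and real types that we know of is
$1-O(1/\log\log n)$, due to Guo~\cite{guo2026}. His mechanism estimates
$G(s)$ by resampling and corrects the estimate $m$ times. We take three
things from that paper: the reduction to estimating $G(s)$, the surcharge
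that removes the deficit, and the logarithmic integral bound
(Lemma~\ref{lem:log}). The mechanism in Theorem~\ref{thm:poly} uses his
estimate, with rounded reports and many more rounds. He observed that a
replacement cost polynomial in $m$ would give the rate $1/\log n$, and
Lemma~\ref{lem:replace} supplies such a bound.

\paragraph{Other sources of the method.}
Alternating sums over profiles are a classical obstruction to budget
balance~\cite{walker}. Our impossibility proof uses their probabilistic
form, the top component of the Hoeffding decomposition~\cite{hoeffding}.
Letting one group of agents set parameters for another is familiar from
random sampling auctions~\cite{ghw}. Polyanskiy and Wu~\cite{pw} use
convex duality at the noise level $n^{-1/2}$ to match estimators with
lower bounds in statistics, and our argument is similar in spirit. The
numerical lower bound on $\kappa$ uses a theorem of De
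Angelis~\cite{deangelis}, applied in the manner of Bergweiler and
Eremenko~\cite{be}, and a constant of H\"ormander and
Bernhardsson~\cite{hb,bors}.

\paragraph{Contribution.}
Earlier results placed the optimal loss between the orders $n^{-1/2}$ and
$1/\log\log n$. We improve both sides until they agree to first order.

\section{The Idea}\label{sec:idea}

\paragraph{What can be collected.}
Call a function of the profile \emph{collectable} if it has the form
$\sum_iv_i(\theta_{-i})$. These functions form a vector space containing
$s$ and the constants. By~\eqref{eq:revenue}, the design problem is to
approximate $G(s)$ by a collectable function. The error is then multiplied
by about $n$ in the revenue.

\paragraph{Usable frequencies.}
Consider a single wave $e^{\ii us}$. For any constant $w$, the function
\[
 e^{\ii us}\Bigl(1-\prod_j(1-we^{-\ii u\theta_j})\Bigr)
\]
is collectable, since some report cancels from every term of its
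expansion. Let $\rho$ be the empirical distribution of the reports. If
$|\widehat\rho(u)|$ is somewhat larger than $n^{-1/2}$, a suitable $w$
makes the product negligible. Call such frequencies usable. By duality,
$\kappa$ controls how well $G$ can be approximated with usable frequencies
only. The relevant value of $\lambda$ is about $\frac12\log n$, which
explains the rate.

\paragraph{Splitting the agents.}
Both $w$ and the approximation of $G$ depend on the reports, and this
would spoil collectability. We therefore compute them from one group of
agents and take the product over the other group. Averaging over all
splits makes the result deterministic.

\paragraph{The converse.}
Take $K,\rho,\lambda$ as in Definition~\ref{def:kappa}. Let each type be,
up to scale, a sum of slightly more than $\log n/(2\lambda)$ draws from
$\rho$. Then no frequency of $K$ is usable. We weight the profiles by
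$K''$, evaluated at the gap between the project cost and the total. A
negligible change in these weights makes them annihilate every collectable
function, while they still detect the kink of $G$.

\section{Constructing the Shortfall Estimate}\label{sec:construction}

\subsection{Approximation by usable frequencies}

We first check that $\kappa$ is finite. Inequality~\eqref{eq:log} and its
proof are those of \cite[Lemma~4.3]{guo2026}.

\begin{lemma}[Logarithmic integral]\label{lem:log}
Every report distribution satisfies
\begin{equation}\label{eq:log}
 \frac1\pi\int_\R\frac{-\log|\widehat\rho(u)|}{u^2}\dd u\le\mu(\rho).
\end{equation}
Consequently $\kappa\le2$.
\end{lemma}

\begin{proof}
The entire function $\widehat\rho$ has modulus at most $1$ on the closed
upper half plane. For $y>0$, the Poisson--Jensen
inequality~\cite[Chapter~II, \S4]{garnett} and then the convexity of the
exponential give
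\[
 \frac1\pi\int_\R\frac{-y\log|\widehat\rho(u)|}{u^2+y^2}\dd u
 \le-\log\widehat\rho(\ii y)\le y\mu(\rho).
\]
Divide by $y$ and let $y\downarrow0$. Monotone convergence
gives~\eqref{eq:log}. For $K,\rho,\lambda$ as in
Definition~\ref{def:kappa} we have $|\widehat K(u)|\le\|K''\|_1/u^2$, so
\[
 |K(0)|\le\frac{\|K''\|_1}{2\pi}\int_{\supp\widehat K}\frac{\dd u}{u^2}
 \le\frac{\|K''\|_1\,\mu(\rho)}{2\lambda}.\qedhere
\]
\end{proof}

Fix an even test function $\omega$ with spectrum in $[-1,1]$,
$0\le\omega\le\omega(0)$, and $\int\omega=1$. One can take the normalised
square of the Fourier transform of a smooth, even, nonnegative bump
supported in $[-\frac12,\frac12]$. The letter $C$ denotes absolute
constants.

\begin{lemma}[Approximating the shortfall]\label{lem:approx}
Let $\rho$ be a report distribution on $[0,1]$, let $\lambda\ge1$, and let
$n\ge3$. There is a real function $f(t)=\int a(u)e^{\ii ut}\dd u$, with
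$a$ continuous, such that
\begin{enumerate}
\item[(i)] $|f(t)-G(t)|\le\kappa\mu(\rho)/(4\lambda)+Cn^{-2}$ for all
$t\ge0$;
\item[(ii)] $|a|\le Cn^4$, and $a(u)=0$ unless $|u|\le2n^2$ and
$|\widehat\rho(u)|\ge e^{-\lambda}-n^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: duality.}
Put $\varepsilon=\kappa\mu(\rho)/(4\lambda)\le\frac12$ and
$\Omega=\{u\in\R:|\widehat\rho(u)|<e^{-\lambda}\}$. The set $\Omega$ is
open and symmetric, and $0\notin\Omega$. Any test function $k$ with
spectrum in $\Omega$ equals $K''$ for the test function $K$ given by
$\widehat K(u)=-\widehat k(u)/u^2$. Integrating by parts, and applying
Definition~\ref{def:kappa} to $K(1+\cdot)$, we get
\[
 \Bigl|\int Gk\Bigr|=|K(1)|\le\varepsilon\|k\|_1 .
\]
By the Hahn--Banach theorem there is a real $R\in L^\infty(\R)$ with
$\|R\|_\infty\le\varepsilon$ and $\int(G-R)k=0$ for all such $k$. Since
$\Omega$ is symmetric, this identity extends to complex-valued $k$ by
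taking real and imaginary parts. So the spectrum of the tempered
distribution $G-R$ is disjoint from $\Omega$.

\smallskip\noindent\emph{Step 2: truncation.}
Let $F$ be the convolution of $G-R$ with $n^2\omega(n^2\,\cdot)$. Its
spectrum lies in $[-n^2,n^2]\setminus\Omega$. As $G$ is $1$-Lipschitz,
$|F-G|\le\varepsilon+Cn^{-2}$ everywhere. Put
$W(t)=\omega(t/n^2)/\omega(0)$ and $f=FW$. Then
\[
 |f-G|\le|F-G|+(1-W)G.
\]
The last term is at most $Cn^{-2}$ on $[0,1]$ and vanishes on
$[1,\infty)$, which proves~(i).

Since $|F(t)|\le C(1+|t|)$, we have $\|f\|_1\le Cn^4$. Hence
$a(u)=\widehat f(-u)/(2\pi)$ is continuous and bounded by $Cn^4$.
Multiplication by $W$ enlarges the spectrum by at most $n^{-2}$, and
$\widehat\rho$ is $1$-Lipschitz on $\R$. This proves~(ii), and Fourier
inversion gives the formula for $f$.
\end{proof}

\subsection{Splitting the agents}

The next lemma shows that one group can choose a good value of $w$ for the
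other.

\begin{lemma}[Random split]\label{lem:split}
Let $z_1,\dots,z_n$ be complex numbers of modulus $1$. For
$I\subseteq\{1,\dots,n\}$ put $Z_I=\sum_{j\in I}z_j$, let
$\zeta_I=Z_I/|Z_I|$ (or $1$ if $Z_I=0$), and let
\[
 P_I=\prod_{j\notin I}\Bigl(1-\frac{\zeta_I\overline{z_j}}{\sqrt n}\Bigr).
\]
If $I$ is a uniformly random subset, then
$\E\bigl[|P_I|\,e^{|Z_I|/\sqrt n}\bigr]\le18$.
\end{lemma}

\begin{proof}
Write $\Delta=Z_I-Z_{I^c}=\sum_j\sigma_jz_j$, where the $\sigma_j$ are
independent uniform signs. We have $|1-w|^2\le\exp(-2\re w+|w|^2)$ for all
complex $w$, and $\re(\zeta_I\overline{Z_{I^c}})\ge|Z_I|-|\Delta|$.
Therefore
\[
 |P_I|\le\exp\Bigl(\frac12-\frac{|Z_I|}{\sqrt n}+\frac{|\Delta|}{\sqrt n}\Bigr).
\]
Now $|\Delta|$ is at most the largest of the four numbers
$\pm\re\Delta\pm\im\Delta$. Each has the form $\sum_j\sigma_jc_j$ with
fixed real $c_j$ satisfying $c_j^2\le2$. From $\cosh x\le e^{x^2/2}$ we
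obtain $\E e^{|\Delta|/\sqrt n}\le4e$. Finally, $4e^{3/2}<18$.
\end{proof}

It will suffice to define the estimate for reports in the finite grid
$\Gamma=[0,1]\cap n^{-3}\mathbb Z$. Put
\[
 \lambda_n=\log\frac{\sqrt n}{40\log n},
\]
and assume that $n$ is large enough for $\lambda_n\ge1$.

\begin{definition}[The estimate]\label{def:estimate}
For each of the finitely many empirical distributions of at most $n$
points of $\Gamma$, fix a pair $(f,a)$ given by Lemma~\ref{lem:approx}
with $\lambda=\lambda_n$. For $\theta\in\Gamma^n$ and $|I|\ge n/4$, let
$\rho_I$ be the empirical distribution of $(\theta_j)_{j\in I}$, and let
$(f_I,a_I)$ be its pair. Define $Z_I(u),\zeta_I(u),P_I(u)$ as in
Lemma~\ref{lem:split} with $z_j=e^{\ii u\theta_j}$, and set
\[
 v_I(\theta)=\re\int a_I(u)\,e^{\ii us}\bigl(1-P_I(u)\bigr)\dd u .
\]
For $|I|<n/4$ set $v_I=0$. The estimate is $v=2^{-n}\sum_Iv_I$.
\end{definition}

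\begin{lemma}[Error of the estimate]\label{lem:error}
The function $v$ is collectable, and for every $\theta\in\Gamma^n$,
\[
 |v(\theta)-G(s)|\le\frac{\kappa}{4\lambda_n}\cdot\frac sn+\frac C{n^2}.
\]
\end{lemma}

\begin{proof}
Let $|I|\ge n/4$. Expanding the product gives
\[
 e^{\ii us}(1-P_I(u))=-\sum_{\emptyset\ne J\subseteq I^c}
 \Bigl(-\frac{\zeta_I(u)}{\sqrt n}\Bigr)^{|J|}
 \exp\Bigl(\ii u\sum_{j\notin J}\theta_j\Bigr).
\]
The functions $a_I$ and $\zeta_I$ depend only on reports in $I$. So the
contribution of $J$ to $v_I$ is independent of the reports in the nonempty
set $J$. Thus each $v_I$ is collectable, and so is $v$.

Wherever $a_I(u)\ne0$, Lemma~\ref{lem:approx}(ii) gives
\[
 |Z_I(u)|=|I|\,|\widehat{\rho_I}(u)|
 \ge\frac n4\Bigl(\frac{40\log n}{\sqrt n}-\frac1{n^2}\Bigr)
 \ge9\sqrt n\log n .
\]
Comparing $v_I$ with $f_I(s)$, and $f_I(s)$ with $G(s)$, we conclude that
\[
 |v_I-G(s)|\le\frac{\kappa\mu(\rho_I)}{4\lambda_n}+\frac C{n^2}
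 +Cn^{4}\,n^{-9}\int_{-2n^2}^{2n^2}|P_I(u)|\,e^{|Z_I(u)|/\sqrt n}\dd u .
\]
Now average over $I$. Among sets of any given positive size, the average
of $\mu(\rho_I)$ is $s/n$. By Lemma~\ref{lem:split}, the last term
contributes at most $Cn^{-3}$. The sets with $|I|<n/4$ have total weight
at most $e^{-n/8}$ by Hoeffding's inequality, and each has error
$G(s)\le1$.
\end{proof}

\section{The Mechanism and Its Guarantee}\label{sec:mechanism}

An estimate becomes a mechanism through the surcharge of~\cite{guo2026}.
Let $\tilde\theta$ be the profile $\theta$ with every report rounded down
to $\Gamma$. Rounding is used only inside $h$, so the decision remains
efficient.

\begin{lemma}[From an estimate to a mechanism]\label{lem:repair}
Let $\beta,\gamma\ge0$, and let $v=\sum_jv_j(\theta_{-j})$ satisfy
$|v-G(s)|\le\beta s+\gamma$ on $\Gamma^n$. Let $\phi$ be the sum of the
symmetrisations of the functions $v_j:\Gamma^{n-1}\to\R$. Then
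\begin{equation}\label{eq:h}
 h(\theta_{-i})=(1+\beta)s_{-i}
 +\frac{n-1}n\bigl(\phi(\tilde\theta_{-i})+\gamma+n^{-2}\bigr)
\end{equation}
defines an anonymous non-deficit mechanism $M$ on $[0,1]^n$ with
$1-\alpha(M)\le2n(\beta+\gamma)+2/n$.
\end{lemma}

\begin{proof}
The average of $v$ over all permutations of the agents is
$\Phi(\theta)=\frac1n\sum_i\phi(\theta_{-i})$, and it obeys the same error
bound as $v$. Rounding lowers the total by at most $n^{-2}$, so
$|\Phi(\tilde\theta)-G(s)|\le\beta s+\gamma+n^{-2}$ on $[0,1]^n$.
By~\eqref{eq:revenue} and $\sum_is_{-i}=(n-1)s$,
\[
 L(\theta)=(n-1)\bigl[\Phi(\tilde\theta)-G(s)+\beta s+\gamma+n^{-2}\bigr].
\]
Hence $0\le L(\theta)\le2n(\beta+\gamma+n^{-2})S(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For large $n$, let $M_n$ be the mechanism obtained from
Lemmas~\ref{lem:error} and~\ref{lem:repair}, with
$\beta=\kappa/(4n\lambda_n)$ and $\gamma=Cn^{-2}$. Then
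$1-\alpha(M_n)\le\kappa/(2\lambda_n)+O(1/n)$, and
$2\lambda_n=\log n-O(\log\log n)$. For the finitely many remaining $n$,
apply Lemma~\ref{lem:repair} with $v=0$, $\beta=0$ and $\gamma=1$.
\end{proof}

\section{The Matching Impossibility}\label{sec:lower}

Fix $K,\rho,\lambda$ as in Definition~\ref{def:kappa}, and fix
$0<\lambda'<\lambda$. Asymptotic notation in this section refers to
$n\to\infty$ and may depend on these data, but not on any mechanism. Put
\[
 k=K'',\qquad r=\Bigl\lceil\frac{\log n}{2\lambda'}\Bigr\rceil,
 \qquad B=\max\supp\rho .
\]
Let $X_1,\dots,X_n$ be independent, each a sum of $r$ independent draws
from $\rho$, and let $\Sigma=\sum_iX_i$. The vector $X$ takes finitely
many values, so no regularity of the mechanism will be needed. Define a
random test function $k_X$ by
\[
 \widehat{k_X}=\widehat k\,Q_X,\qquad
 Q_X(u)=\prod_{i=1}^n\bigl(1-\widehat\rho(u)^re^{-\ii uX_i}\bigr).
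\]
It is real because $Q_X(-u)=\overline{Q_X(u)}$ for real $u$.

\begin{lemma}[Weights that annihilate the payments]\label{lem:weights}
\leavevmode
\begin{enumerate}
\item[(i)] For every real $c$, every $i$ and every function $g$, we have
$\E[k_X(c-\Sigma)\,g(X_{-i})]=0$.
\item[(ii)] $\E\int(1+|t|)\,|k_X(t)-k(t)|\dd t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fourier inversion gives
\[
 k_X(c-\Sigma)=\frac1{2\pi}\int\widehat k(u)e^{-\ii uc}
 \prod_{i=1}^n\bigl(e^{\ii uX_i}-\widehat\rho(u)^r\bigr)\dd u .
\]
The $i$th factor has mean zero and is independent of $X_{-i}$. This
proves~(i).

For~(ii), choose $\lambda''\in(\lambda',\lambda)$. The compact symmetric
set $\supp\widehat K$ has a complex neighbourhood $U=-U$, independent of
$n$, on which $|\widehat\rho(u)|e^{B|\im u|}\le e^{-\lambda''}$. Put
$\delta=e^{-\lambda''r}$, so that
$n\delta^2\le n^{1-\lambda''/\lambda'}\to0$. For $u\in U$, the variable
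$\xi=\widehat\rho(u)^re^{-\ii uX_1}$ satisfies
\[
 |\xi|\le\delta,\qquad
 |\E\xi|=|\widehat\rho(u)\widehat\rho(-u)|^r\le\delta^2 .
\]
By independence, $\E Q_X(u)=(1-\E\xi)^n$ and
$\E|Q_X(u)|^2=(1-2\re\E\xi+\E|\xi|^2)^n$. Both tend to $1$ uniformly on
$U$, so $\E|Q_X(u)-1|^2\to0$ uniformly on $U$.

The function $Q_X$ is entire. Cauchy's formula on circles of a fixed small
radius shows that $\E|Q_X'(u)|^2$ and $\E|Q_X''(u)|^2$ also tend to $0$,
uniformly on $\supp\widehat K$. Let $D=\widehat k\,(Q_X-1)$. By the
Cauchy--Schwarz inequality and Plancherel's theorem,
\[
 \int(1+|t|)|k_X-k|\dd t\le C\bigl\|(1+t^2)(k_X-k)\bigr\|_2
 \le C\bigl(\|D\|_2+\|D''\|_2\bigr).
\]
The right-hand side tends to $0$ in mean square, which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $M$ be non-deficit and let $\ell=1-\alpha(M)\ge0$. We may assume that
$\ell$ is finite. The inequalities $0\le L\le\ell S$ can be written as
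\begin{equation}\label{eq:centred}
 \Bigl|\sum_ih_i(\theta_{-i})-\Bigl(n-1+\frac\ell2\Bigr)S(\theta)\Bigr|
 \le\frac\ell2S(\theta).
\end{equation}

\smallskip\noindent\emph{Step 1: one scale.}
Let $N=\E\Sigma=nr\mu(\rho)$ and $J=[N-n^{3/4},N+n^{3/4}]$. For large $n$
and $c\in J$ we have $c\ge rB$, so $\theta=X/c$ lies in $[0,1]^n$. Writing
$t_+=\max\{t,0\}$, we have
\[
 cS(\theta)=\Sigma+(c-\Sigma)_+\le c+|c-\Sigma| .
\]
Multiply the expression inside the absolute value in~\eqref{eq:centred} by
$c\,k_X(c-\Sigma)$ and take expectations. By Lemma~\ref{lem:weights}(i),
the terms $h_i$ disappear, and so does the collectable function $\Sigma$.
It follows that
\begin{equation}\label{eq:onescale}
 (n-1)\bigl|\E[k_X(c-\Sigma)(c-\Sigma)_+]\bigr|
 \le\frac\ell2\,\E\bigl[|k_X(c-\Sigma)|\,(c+|c-\Sigma|)\bigr].
\end{equation}

\smallskip\noindent\emph{Step 2: integrate over the scale.}
Integrate~\eqref{eq:onescale} over $c\in J$ and substitute $t=c-\Sigma$:
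\[
 (n-1)\Bigl|\E\int_{J-\Sigma}k_X(t)\,t_+\dd t\Bigr|
 \le\frac\ell2\,\E\int_\R|k_X(t)|\,(N+n^{3/4}+|t|)\dd t .
\]
By Lemma~\ref{lem:weights}(ii), the right-hand side is
$\frac\ell2N(\|k\|_1+o(1))$. The variance of $\Sigma$ is $O(n\log n)$, so
$J-\Sigma$ contains $[-\frac12n^{3/4},\frac12n^{3/4}]$ with probability
tending to $1$. By Lemma~\ref{lem:weights}(ii) again, the expectation on
the left therefore tends to $\int_0^\infty tK''(t)\dd t=K(0)$. We obtain
\[
 \ell\ge\frac{2|K(0)|-o(1)}{r\mu(\rho)\|K''\|_1},
 \qquad\text{and so}\qquad
 \liminf_{n\to\infty}\,(1-\alpha_n^*)\log n
 \ge\frac{4\lambda'|K(0)|}{\mu(\rho)\|K''\|_1}.
\]
Let $\lambda'\uparrow\lambda$ and take the supremum over $K,\rho,\lambda$.
\end{proof}

Note that $\kappa>0$: take $\rho$ uniform on $\{0,1\}$, and any $K$ with
$K(0)\ne0$ whose spectrum is close to $\{-\pi,\pi\}$. So we have already
proved that $1-\alpha_n^*=\Theta(1/\log n)$.

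\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Let $d=\lfloor n/2\rfloor$. The bound of~\cite{naroditskiy} is a
consequence of the constraints at the profiles in $\{0,1/d\}^n$. It
therefore suffices to achieve the ratio $1-O(n^{-1/2})$ on this cube.

Let $\chi=(-1)^j$, where $j$ is the number of nonzero types. Every other
Walsh character of the cube omits a coordinate. Hence $S-c\chi$ is
collectable on the cube, where
\[
 c=2^{-n}\sum_{j=0}^n(-1)^j\binom nj\max\{j/d,1\}.
\]
The second difference of $j\mapsto\max\{j/d,1\}$ is $1/d$ when centred at
$d$ and zero elsewhere. So $|c|=2^{-n}\binom{n-2}{d-1}/d=O(n^{-3/2})$.
Choose the $h_i$ with $\sum_ih_i=(n-1)(S-c\chi+|c|)$; by symmetrisation
they can be taken anonymous. Then $0\le L\le2n|c|=O(n^{-1/2})$ on the
cube, and $S\ge1$.
\end{proof}

\section{Bounding the Constant}\label{sec:constant}

To prove Theorem~\ref{thm:main}(c), we construct distributions for
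which~\eqref{eq:log} is nearly an equality. We use two published results.

\begin{quote}
\emph{De Angelis' theorem} (\cite{deangelis}; see \cite[Theorem~A]{be}).
Let $f$ be a real polynomial of degree $d$ whose coefficients in degrees
$0,1,d-1,d$ are positive. If $|f(z)|<f(|z|)$ for every complex
$z\notin[0,\infty)$, then some power of $f$ has all coefficients positive.

\smallskip
\emph{The H\"ormander--Bernhardsson constant} (\cite{hb}; see
\cite{bors}). Let $\HB$ be the supremum of $|\varphi(0)|/\|\varphi\|_1$
over nonzero continuous integrable $\varphi$ with spectrum in
$[-\pi,\pi]$. Then $\HB=0.540928\ldots$.
\end{quote}

\begin{lemma}[Suppressing a band]\label{lem:band}
Let $0<a<\pi$ and $0<\Lambda<\pi/\tan(a/2)$. There are a report
distribution $\rho$ on the integers and a number
$\lambda>\Lambda\mu(\rho)$ such that $|\widehat\rho(u)|\le e^{-\lambda}$
whenever $u$ is within $a$ of an odd multiple of $\pi$.
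\end{lemma}

\begin{proof}
For a real power series $f=\sum_jf_jz^j$, put
\[
 \mathcal R(f)=\frac{f(1)}{f'(1)}
 \log\frac{f(1)}{\max_{|u-\pi|\le a}|f(e^{\ii u})|}.
\]
It suffices to find a polynomial $f$ with $\mathcal R(f)>\Lambda$ that
satisfies the hypotheses of De Angelis' theorem. A power of $f/f(1)$ is
then the generating function of a distribution $\rho$ for which we can
take $\lambda=\mathcal R(f)\mu(\rho)$. To check the hypotheses we use
\begin{equation}\label{eq:D}
 D_f(r,u):=f(r)^2-|f(re^{\ii u})|^2
 =\sum_{j,l}f_jf_l\,r^{j+l}\bigl(1-\cos((j-l)u)\bigr),
\end{equation}
together with $0\le1-\cos(ju)\le j^2(1-\cos u)$ for integers $j$.

\smallskip\noindent\emph{Step 1: an analytic function.}
For $a<b<\pi$ and $|z|<1$, let
\[
 V(z)=-\frac b\pi+\frac2\pi\sum_{j\ge1}(-1)^{j+1}\frac{\sin jb}j\,z^j,
 \qquad V'(z)=\frac{2\sin b}{\pi(1+2z\cos b+z^2)} .
\]
Then $-\re V$ is the Poisson integral of the indicator of the arc
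$\{e^{\ii u}:|u-\pi|\le b\}$. The Poisson kernel decreases with angular
distance, so its integral over an arc of given length is least when the
arc is centred opposite its peak. Hence $\re V(z)\le V(|z|)$.

For $0<\tau<1$, let $A(z)=\exp(V(\tau z)+(1-\tau)z)$. As $\tau\uparrow1$,
we have $A(1)\to1$ and $A'(1)\to\tan(b/2)/\pi$, and
$|A(e^{\ii u})|\to e^{-1}$ uniformly for $|u-\pi|\le a$. We can therefore
fix $b$ and $\tau$ with $\mathcal R(A)>\Lambda$. Fix also
$r_0\in(1,1/\tau)$. For $0\le r\le r_0$ we have
$|A(re^{\ii u})|\le A(r)e^{-(1-\tau)r(1-\cos u)}$. So there is $\eta>0$
with $D_A(r,u)\ge2\eta r(1-\cos u)$ in this range.

\smallskip\noindent\emph{Step 2: a polynomial.}
Let $p$ be the Taylor polynomial of $A$ of order $d$. Since
$\sum_jj^2|A_j|r_0^j<\infty$, equation~\eqref{eq:D} shows that
$|D_p-D_A|\le\eta r(1-\cos u)$ for $r\le r_0$ once $d$ is large. For large
$d$ we also have $p>0$ on $[0,r_0]$, $p'(1)>0$ and
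$\mathcal R(p)>\Lambda$. Fix such a $d$. Then $|p(z)|<p(|z|)$ for
$|z|\le r_0$ and $z\notin[0,\infty)$. The coefficients $p_0=A(0)$ and
$p_1=A'(0)$ are positive.

\smallskip\noindent\emph{Step 3: large $|z|$.}
For $N>d$, let $f(z)=p(z)+N^{-2}z^N(1+z)$. As $N\to\infty$, we have
$f\to p$ and $f'\to p'$ uniformly on the closed unit disc, so
$\mathcal R(f)>\Lambda$ for large $N$. The four required coefficients are
positive. For $|z|\le r_0$, the required strict inequality follows from
Step~2 and the triangle inequality. For $r\ge r_0$,
equation~\eqref{eq:D} gives
\[
 D_f(r,u)\ge(1-\cos u)\bigl(2N^{-4}r^{2N+1}-C_p\,r^{N+d+1}\bigr),
\]
where $C_p$ depends only on $p$. For large $N$, the bracket is positive
for all $r\ge r_0$. Taking $u=\pi$ shows that $f$ has no zero on
$[r_0,\infty)$, so it is positive there. The strict inequality follows for
$|z|\ge r_0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
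The upper bound is in Lemma~\ref{lem:log}. We show that
$\kappa\ge2\HB>1.0818$.

Consider the $2$-periodic triangle wave equal to $1-2|t|$ on $[-1,1]$. Its
frequencies are odd multiples of $\pi$, and its second derivative consists
of masses $\pm4$ at the integers. Let $Y$ be one of its Fej\'er means.
Then $Y$ is a trigonometric polynomial, the mean of $|Y''|$ is at most
$4$, and $Y(0)$ can be made arbitrarily close to $1$.

Let $\varphi$ be a nonzero test function with spectrum in $[-\pi,\pi]$,
and put $K(t)=\varphi(at/\pi)Y(t)$. The spectrum of $K$ lies within $a$ of
the odd multiples of $\pi$. As $a\downarrow0$, the terms of $K''$ that
contain a derivative of $\varphi$ have bounded $L^1$ norm. Summing the
remaining term over the periods of $Y$ gives
$\|K''\|_1\le(\pi/a)(4\|\varphi\|_1+o(1))$. By Lemma~\ref{lem:band},
\[
 \kappa\ge\frac{4\pi}{\tan(a/2)}\cdot
 \frac{|\varphi(0)|\,Y(0)}{(\pi/a)(4\|\varphi\|_1+o(1))}
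 \longrightarrow\frac{2|\varphi(0)|\,Y(0)}{\|\varphi\|_1}.
\]
Finally, test functions suffice in the definition of $\HB$. Indeed, a
competitor $\varphi$ with $\varphi(0)=1$ can be replaced by
$\re\varphi((1-\epsilon)t)\,\omega(\epsilon t)/\omega(0)$, whose norm is
at most $\|\varphi\|_1/(1-\epsilon)$.
\end{proof}

\section{A Polynomial-Time Mechanism}\label{sec:poly}

We now return to the estimate of~\cite{guo2026}. Define
\[
 (\mathsf A_{-i}f)(t)=\frac1{n-1}\sum_{j\ne i}f(t+\theta_j),\qquad
 (\mathsf T_{-i}f)(t)=\frac1{(n-1)^2}\sum_{j,l\ne i}f(t+\theta_j-\theta_l),
\]
\[
 \mathsf B_i=\mathsf A_{-i}\sum_{k=0}^{m-1}(\mathrm I-\mathsf T_{-i})^k,
 \qquad\phi(\theta_{-i})=(\mathsf B_iG)(s_{-i}),
 \qquad\Phi(\theta)=\frac1n\sum_i\phi(\theta_{-i}).
\]
Let $H_m=\sum_{k=1}^m1/k$. Guo proved the following bound with $4m2^m/n$
in place of $5m/(n-1)$. We gain by working one frequency at a time, which
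avoids expanding the powers of $\mathrm I-\mathsf T_{-i}$.

\begin{lemma}[Linear replacement cost]\label{lem:replace}
For $1\le m\le n-1$ and $\theta\in[0,1]^n$,
\[
 |\Phi(\theta)-G(s)|\le\Bigl(\frac1{H_m}+\frac{5m}{n-1}\Bigr)\frac sn .
\]
\end{lemma}

\begin{proof}
Put $p(x)=\sum_{k=0}^{m-1}(1-x)^k$, and $F(w)=w\,p(|w|^2)$ for complex $w$
with $|w|\le1$. For a real frequency $u$, write
\[
 z_i=e^{\ii u\theta_i},\qquad\psi=\frac1n\sum_iz_i,\qquad q=|\psi|^2,\qquad
 \psi_i=\frac1{n-1}\sum_{j\ne i}z_j=\psi-\frac{z_i-\psi}{n-1}.
\]

\smallskip\noindent\emph{Step 1: the error as an integral.}
The operator $\mathsf B_i$ is a finite real combination of shifts. It
multiplies $e^{\ii ut}$ by $F(\psi_i)$, fixes constants, and sends $t$ to
$t+s_{-i}/(n-1)$. In particular,
$\frac1n\sum_i(\mathsf B_if)(s_{-i})=f(s)$ for affine $f$. As
in~\cite{guo2026}, we use $G(t)=\frac12|t-1|-\frac12(t-1)$ and
\begin{equation}\label{eq:abs}
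 \frac{|t|}2=\frac1\pi\int_0^\infty\frac{1-\cos(tu)}{u^2}\dd u .
\end{equation}
Since $1-\overline\psi F(\psi)=(1-q)^m$, these give
\begin{equation}\label{eq:Phi}
 \Phi(\theta)-G(s)=\frac1\pi\int_0^\infty
 \re\Bigl[e^{\ii u(s-1)}\bigl((1-q)^m-D\bigr)\Bigr]\frac{\dd u}{u^2},
\end{equation}
where $D=\frac1n\sum_i\overline{z_i}\,(F(\psi_i)-F(\psi))$.

\smallskip\noindent\emph{Step 2: derivatives of $F$.}
On $[0,1]$ we have $0\le p\le m$, $0\le-p'\le m^2/2$ and $p''\ge0$. The
function $xp(x)=1-(1-x)^m$ is increasing and concave, so $-xp'\le p$ and
$xp''\le-2p'\le m^2$. Write $x=|w|^2$. The real differential of $F$ is
symmetric, with eigenvalues $p(x)$ and $p(x)+2xp'(x)$. Hence $F$ is
$m$-Lipschitz on the disc. Along a unit-speed segment in the disc we have
$|\dot x|\le2\sqrt x$ and $\ddot x=2$, so
\[
 |\ddot F|=\bigl|2\dot w\,p'\dot x+w(p''\dot x^2+2p')\bigr|
 \le6|p'|+4xp''\le7m^2 .
\]

\smallskip\noindent\emph{Step 3: bounding $D$.}
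Split
\[
 D=\frac1n\sum_i\overline{(z_i-\psi)}\bigl(F(\psi_i)-F(\psi)\bigr)
 +\frac{\overline\psi}n\sum_i\bigl(F(\psi_i)-F(\psi)\bigr).
\]
Use the Lipschitz bound in the first sum and Taylor's formula in the
second. The linear terms in the second sum cancel, because
$\sum_i(\psi_i-\psi)=0$. Since $\frac1n\sum_i|z_i-\psi|^2=1-q$,
\[
 |D|\le\Bigl(\frac m{n-1}+\frac{7m^2}{2(n-1)^2}\Bigr)(1-q)
 \le\frac{5m}{n-1}(1-q).
\]

\smallskip\noindent\emph{Step 4: integration.}
We have $q=n^{-2}\sum_{j,l}\cos(u(\theta_j-\theta_l))$,
so~\eqref{eq:abs} gives
\[
 \frac1\pi\int_0^\infty\frac{1-q}{u^2}\dd u
 =\frac1{2n^2}\sum_{j,l}|\theta_j-\theta_l|\le\frac sn .
\]
This bounds the contribution of $D$ to~\eqref{eq:Phi}. The other term is
treated as in~\cite{guo2026}. We have
$H_m(1-q)^m\le\sum_{k\ge1}(1-q)^k/k=-\log q$. By~\eqref{eq:log}, applied
to the empirical distribution of $\theta$, that term contributes at most
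$s/(nH_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $m=\lfloor n/\log^2n\rfloor$, which lies between $1$ and $n-1$. Let
$M_n'$ be given by~\eqref{eq:h} with this $\phi$, with $\gamma=0$, and
with $n\beta=1/H_m+5m/(n-1)$. Since $H_m\ge\log n-2\log\log n$,
Lemmas~\ref{lem:repair} and~\ref{lem:replace} give the stated ratio.

To compute $\phi(\tilde\theta_{-i})$, form the polynomial
$\Pi(y)=\frac1{n-1}\sum_{j\ne i}y^{n^3\tilde\theta_j}$ and expand
\[
 \Pi(y)\sum_{k=0}^{m-1}\bigl(1-\Pi(y)\Pi(1/y)\bigr)^k=\sum_lc_ly^l .
\]
This takes $O(m)$ additions and multiplications of Laurent polynomials
with exponents of size at most $2mn^3$. All coefficients that arise have
absolute value at most $2^m$ and denominator dividing $(n-1)^{2m}$, so
they have $O(m\log n)$ bits. Then
$\phi(\tilde\theta_{-i})=\sum_lc_l\,G\bigl(\sum_{j\ne i}\tilde\theta_j+l/n^3\bigr)$
is evaluated exactly in polynomial time.
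\end{proof}

\section{Discussion}\label{sec:discussion}

\begin{remark}[How many types make the problem hard]
On the two-point type space behind the conjecture
of~\cite{naroditskiy}, the loss is $O(n^{-1/2})$. Taking $\rho$ uniform on
$\{0,1\}$ in Section~\ref{sec:lower} shows that binomial types, with
$O(\log n)$ equally spaced levels at each scale $c$, already force a loss
of order $1/\log n$. Our argument does not identify the first $n$ at which
the conjecture fails.
\end{remark}

\begin{remark}[Random payments do not help]
Suppose the $h_i$ are random, and the budget and welfare guarantees are
required only in expectation at each profile. Replacing each $h_i$ by its
expectation gives a deterministic mechanism with the same guarantees. So
Theorem~\ref{thm:main}(b) applies to such mechanisms too.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The least worst-case fraction of welfare that an efficient,
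strategy-proof, non-deficit public project mechanism must discard is
$(\kappa+o(1))/\log n$. A deterministic polynomial-time mechanism discards
at most $(2+o(1))/\log n$.

Two questions remain. First, we have characterised $\kappa$
by~\eqref{eq:kappa} but have not evaluated it. We know that
$2\HB\le\kappa\le2$, and we do not know whether the lower bound is exact.
Second, we do not know whether the constant $\kappa$ can be attained by a
polynomial-time mechanism.

\end{document}
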